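# Optimal dimension estimates for $L$-harmonic functions

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This article determines how many independent solutions of a given growth a uniformly elliptic equation with measurable coefficients can have. Let $M^n$, $n\ge 2$, be a complete connected noncompact manifold with nonnegative Ricci curvature, for instance $\mathbb R^n$. We consider operators
$$Lu=\operatorname{div}(A\nabla u),$$
where $A$ is a measurable field of positive definite symmetric endomorphisms such that $A$ and $A^{-1}$ are locally bounded. Weak solutions $u\in H^1_{\rm loc}$ of $Lu=0$ are called $L$-harmonic. They are continuous and obey the maximum principle.

Let $\rho$ be the distance to a fixed point, and let $V(r)$ be the volume of $B(r)=\{\rho<r\}$. We write $K(r)$ for the smallest ratio $\Lambda/\lambda$ of constants such that
$$\lambda I\le A\le \Lambda I\quad\text{a.e. on } B(r)\setminus B(r/2).$$
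For $d\ge0$, let $h_d(L)$ be the dimension of the space $\mathcal H_d(L)$ of $L$-harmonic functions on $M$ satisfying $|u|=O(\rho^d)$.

Let us recall what is known about $h_d(L)$. For periodic coefficients on $\mathbb R^n$ it was computed by Avellaneda and Lin [A-Ln] and by Moser and Struwe [M-S]. For general uniformly elliptic coefficients with ellipticity ratio $K$, the work of Colding and Minicozzi [C-M1], [C-M2] and of Li [L] gives $h_d(L)\le C(n,K)\,d^{n-1}$ for $d\ge1$. Li and Wang [L-W] took up the problem of finding the constant, and proved on $\mathbb R^n$ that
$$\liminf_{d\to\infty}d^{1-n}h_d(L)\le K^{n-1}\frac{2}{(n-1)!}.$$
They asked for an estimate at each individual degree whose constant becomes Euclidean as $K\to1$. The recent examples [O] show that a fixed factor must be lost in any such estimate when $n=3$.

At the other end of the range of degrees, the Harnack inequality of Bombieri and Giusti [B-G] implies that $h_d(L)=1$ on $\mathbb R^n$ if $d<\exp(-C(n)\sqrt K)$. This exponential threshold was long expected to be far from the truth. Guerra [G] recently showed that it is sharp for $n\ge3$, by constructing a nonconstant solution of degree at most $\exp(-c(n)\sqrt K)$.

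Our main result gives the size of $h_d(L)$ for all values of $n\ge 3$, $K$ and $d$ at once. With $\ln_+=\max\{\ln,0\}$, set
$$\Theta(n,K,d)=1+\sqrt K\,\frac{n+d}{n+\ln_+(1/d)}.$$

MAIN THEOREM. *There are absolute constants $c,C>0$ such that the following holds for all $n\ge3$, $K\ge1$ and $d>0$. If $M^n$ has nonnegative Ricci curvature and $\limsup_{r\to\infty}K(r)\le K$, then*
$$h_d(L)\le \big(C\,\Theta(n,K,d)\big)^{n-1}.\tag{0.1}$$
*Conversely, there is an operator on $\mathbb R^n$ with $I\le A\le KI$ for which*
$$h_d(L)\ge \big(c\,\Theta(n,K,d)\big)^{n-1}.\tag{0.2}$$

We do not find the best values of $c$ and $C$. For fixed $n$, the theorem says that the largest possible dimension has the order
$$K^{\frac{n-1}2}d^{n-1}\quad\text{if } d\ge1,\qquad\qquad \Big(\frac{\sqrt K}{\ln(e/d)}\Big)^{n-1}\quad\text{if } e^{-\sqrt K}\le d\le1 .$$
Thus the sharp De Giorgi–Nash–Moser exponent and the bound of order $d^{n-1}$ are the two ends of a single law. In between, the least degree $d_k$ at which $k$ independent solutions can occur satisfies
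$$\ln(1/d_k)\asymp n\sqrt K\,k^{-\frac1{n-1}}\qquad\text{for } 1\ll k^{\frac1{n-1}}\ll\sqrt K .$$
The estimate (0.1) also holds for $n=2$. It is not sharp in the plane for small $d$, because the optimal Hölder exponent there is $K^{-1/2}$ (see [P-S]).

The same proof applies beyond uniform ellipticity. If $K(r)\le\kappa(\ln\ln r)^2$ for large $r$, then the Liouville theorem can fail. Nevertheless, the bounded solutions form a space of dimension at most $(C(1+n\sqrt\kappa))^{n-1}$, and this is again sharp (Corollary 6 and Theorem 9). Guerra [G] disproved a continuity conjecture of De Giorgi by means of an operator whose ellipticity ratio grows like $(\ln\ln(1/\rho))^2$ near a point. Corollary 7 shows that, for every such operator, continuity at that point holds subject to finitely many linear conditions.

Let us comment on the method. On $\mathbb R^n$, for fixed $n\ge3$ and $d\ge1$, the power $K^{(n-1)/2}$ can also be obtained by inserting the sharp local boundedness estimate [A-A-K-T, Theorem A] into Li's argument. That argument gains nothing as $d\to0$, since it loses a fixed factor in passing between $L^2$ and $L^\infty$ norms. We keep the idea of following a Gram determinant from scale to scale, as in [L] and [L-W], but we maximize the determinant over all probability measures on a sphere. The Kiefer–Wolfowitz theorem [K-W] then produces a single solution which is concentrated on a small set and almost attains its maximum in the interior. A growth lemma, proved in Section 1, limits how concentrated such a solution can be. The upper bounds are derived in Section 2. The examples in Section 3 replace the double well in Guerra's construction by a packing of wells.

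Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line. In particular, they do not depend on $n$.

## 1. $L$-harmonic functions on an annulus

We need a Faber–Krahn inequality with the correct dependence on the dimension. The passage from heat kernel bounds to such inequalities is standard (see [Gr]).

LEMMA 1. *Let $0<w\le r/n$. If $f\in H^1(M)$ vanishes outside a measurable set $\Omega\subset B(r)$ with $|\Omega|\le(e^{-3}nw/r)^nV(r)$, then*
$$\int f^2\le w^2\int|\nabla f|^2 .$$

*Proof.* By the Harnack inequality of Li and Yau [L-Y], the heat kernel of $M$ satisfies
$$p_t(x,x)\le\Big(\frac st\Big)^{n/2}\exp\Big(\frac{\operatorname{dist}(x,y)^2}{4(s-t)}\Big)\,p_s(x,y),\qquad 0<t<s .$$
Put $\delta=e^{-3}nw/r$, $s=2r^2/n$ and $t=e^4\delta^2s\le s/2$. For $x,y\in B(r)$ the exponential is at most $e^n$. Integration over $y\in B(r)$ gives $p_t(x,x)\le(e\delta)^{-n}V(r)^{-1}$.

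Normalize $\int f^2=1$. Jensen's inequality for the spectral measure of $f$, together with $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$, yields
$$\exp\Big(-t\int|\nabla f|^2\Big)\le\langle e^{t\Delta}f,f\rangle\le\frac{|\Omega|}{(e\delta)^nV(r)}\le e^{-n}.$$
The lemma follows because $t/n=2e^{-2}w^2\le w^2$. $\square$

The next lemma says that a solution which nearly attains its maximum in the interior must be large on a substantial part of the surrounding annulus. Its proof is a De Giorgi iteration for the logarithm of the solution. As in Bella and Schäffner [B-S], the radial cutoffs are adapted to the solution. Since geodesic spheres need not support a uniform Sobolev inequality, we work on thin shells instead.

LEMMA 2. *Let $0<T\le\frac12$, $\ell>0$ and $K\ge K(r)$, and put*
$$\theta=T\min\Big\{1,\frac{n+\ell}{n\sqrt K}\Big\}.$$
*Let $u$ be $L$-harmonic near $\overline{B(r)}$ with $\sup_{B(r)}u<1$. If $u(x)>1-e^{-\ell}$ at a point with $\rho(x)\le(1-T)r$, then*
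$$\int_{B(r)\setminus B((1-T)r)}u_+^2\ \ge\ c^n\min\{\ell,1\}^2\,T\,\theta^{n-1}V(r).\tag{1.1}$$

*Proof.* After rescaling the metric and $A$, we may assume that $r=1$ and that $I\le A\le KI$ on $B(1)\setminus B(1/2)$. Write $V=V(1)$, $\ell_1=\min\{\ell,1\}$, $|\xi|_A^2=\langle A\xi,\xi\rangle$ and $v=-\ln(1-u)$. Assuming that (1.1) fails with a sufficiently small absolute constant $c$, we will show that $v(x)\le\ell$, contrary to the hypothesis.

We use the following form of Moser's logarithmic estimate [M]. Let $f=(v-l)_+$ with $l\geq 0$, and let $\eta$ be a Lipschitz function vanishing outside $B(1)$. On $\{f>0\}$ we have $\nabla u=e^{-l}e^{-f}\nabla f$. Testing the equation with $\eta^2(e^f-1)$ therefore gives
$$\int\eta^2|\nabla f|_A^2=-2\int\eta\,(1-e^{-f})\langle A\nabla f,\nabla\eta\rangle ,$$
and hence
$$\int\eta^2|\nabla f|_A^2\le4\int\min\{f,1\}^2\,|\nabla\eta|_A^2 .\tag{1.2}$$

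*Parameters.* Let $q=e^{-1/n}$, so that $\sum_{j\ge0}q^j\le2n$. Define
$$\tau_j=\frac{T}{16n}q^j,\qquad \varepsilon_j=\frac{\ell}{4n}q^j,\qquad w_j=\frac{\theta}{64n}q^{2j}.$$
These numbers satisfy
$$\sum_j\tau_j\le\frac T8,\qquad 4w_j\le\tau_j,\qquad \sqrt K\,w_j\le\tau_j(1+\varepsilon_j).\tag{1.3}$$
Let $l_0=0$ and $l_{j+1}=l_j+2\varepsilon_j$, so that $l_j\le\ell$ for all $j$. Put
$$f_j=(v-l_j)_+,\qquad g_j=\min\Big\{\frac{(f_j-\varepsilon_j)_+}{1+\varepsilon_j},\,1\Big\}.$$
Then
$$\min\{f_{j+1},1\}\le g_j\le\min\{f_j,1\},\qquad|\nabla g_j|\le\frac{|\nabla f_j|}{1+\varepsilon_j}.\tag{1.4}$$

We will construct sets of radii $(1-T,1)=G_0\supset G_1\supset\cdots$, each a finite union of open intervals, such that
$$|G_j|\ge\frac T2\qquad\text{and}\qquad Y_j:=\int_{\{\rho\in G_j\}}\min\{f_j,1\}^2\le e^{-3j}Y_0 .\tag{1.5}$$
Since $\min\{v_+,1\}\le2u_+$, our assumption gives
$$Y_0\le4c^n\ell_1^2\,T\,\theta^{n-1}V.\tag{1.6}$$

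*The inductive step.* Suppose that $G_0,\dots,G_j$ have been constructed. Choose $t_j$ with $|G_j\cap(t_j,1)|=\tau_j$, and let $G_j'=G_j\cap(0,t_j)$. The cutoff
$$\eta=\min\{1,\ \tau_j^{-1}|G_j\cap(\rho,\infty)|\}$$
equals $1$ on $B(t_j)$. Its gradient is bounded by $\tau_j^{-1}$ and vanishes a.e. outside $\{\rho\in G_j\}$. By (1.2),
$$\int_{B(t_j)}|\nabla f_j|_A^2\le4K\tau_j^{-2}\,Y_j .\tag{1.7}$$

Consider the intervals $I_k=((k-1)w_j,(k+1)w_j)$, $k\in\mathbb Z$. An interval $I_k$ contained in $G_j'$ is called *light* if
$$|\{g_j>0\}\cap\{\rho\in I_k\}|\le(e^{-6}nw_j)^nV,$$
and *heavy* otherwise. Let $b_j$ be the number of heavy intervals. We obtain $G_{j+1}$ from $G_j'$ by removing the closure of every $I_k$ which is heavy or is not contained in $G_j'$.

Let $\chi_k(t)=\cos\big(\frac\pi2(t/w_j-k)\big)$ on $I_k$, and let $\chi_k=0$ elsewhere. Then $\sum\chi_k^2=1$ and $\sum(\chi_k')^2=\pi^2/(4w_j^2)$ a.e. On $G_{j+1}$, only the $\chi_k$ belonging to light intervals are nonzero. For each light interval we apply Lemma 1 to $\chi_k(\rho)g_j$ with $w=e^{-3}w_j$. Using (1.4), (1.7) and (1.3), we obtain
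$$\begin{aligned}
Y_{j+1}&\le\sum_{I_k\text{ light}}\int\chi_k(\rho)^2g_j^2
\le e^{-6}\int_{\{\rho\in G_j'\}}\Big(2w_j^2|\nabla g_j|^2+\frac{\pi^2}{2}g_j^2\Big)\\
&\le e^{-6}\Big(\frac{8Kw_j^2}{\tau_j^2(1+\varepsilon_j)^2}+5\Big)Y_j\le e^{-3}Y_j .
\end{aligned}$$

To complete the step we estimate the length that has been removed. On $\{g_j>0\}$ we have $\min\{f_j,1\}\ge\min\{\varepsilon_j,1\}\ge\ell_1q^j/(4n)$. Each radius lies in at most two of the $I_k$, so
$$b_j\,(e^{-6}nw_j)^nV\le\frac{32n^2\,Y_j}{\ell_1^2\,q^{2j}} .$$
Since $q^{-2jn}=e^{2j}$, it follows from (1.5) and (1.6) that
$$nw_jb_j\le\frac{32n^2(64e^6)^n}{\ell_1^2\,\theta^{n-1}V}\,e^{2j}Y_j\le128n^2(64e^6c)^n\,Te^{-j}\le\frac{T}{64}e^{-j},\tag{1.8}$$
provided that the absolute constant $c$ is small enough.

An interval $I_k$ which meets a component of $G_j'$ without being contained in it must contain one of its endpoints. Removing the closures of these intervals shortens each component by at most $4w_j$ and creates no new component. Removing a heavy interval costs length at most $2w_j$ and creates at most one new component. Thus $G_j$ has at most $1+b_0+\dots+b_{j-1}$ components, and
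$$|G_j|-|G_{j+1}|\le\tau_j+4w_j(1+b_0+\dots+b_j).$$
We add these inequalities over the steps taken so far. By (1.3), (1.8) and the bound $\sum_{p\ge i}w_p\le2nw_i$, we get
$$T-|G_{j+1}|\le\frac T4+8\sum_{i\le j}nw_ib_i\le\frac T2 .$$
This proves (1.5) for $j+1$.

*Conclusion.* Let $G=\bigcap G_j$ and $t_*=\sup G$. Then $|G|\ge T/2$ and $1-T<t_*\le t_j$ for all $j$. The right-hand side of (1.7) tends to zero, so $(v-\ell)_+$ is constant on the connected set $B(t_*)$. Since $Y_j\to0$, this function vanishes a.e. on $\{\rho\in G\}$.

By Bishop's comparison theorem, $V(t)=\int_0^ta(s)\,ds$ with $a(s)/s^{n-1}$ nonincreasing. As $M$ is noncompact, $a$ is everywhere positive. Hence $\{\rho\in G\}\cap B(t_*)$ has positive volume. Therefore $v\le\ell$ on $B(t_*)$, and in particular at $x$. $\square$

## 2. Spaces of $L$-harmonic functions

Let $W$ be an $N$-dimensional space of $L$-harmonic functions, and let $S(r)=\{\rho=r\}$. For a basis $u_1,\dots,u_N$ of $W$, define
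$$D(r)=\max_\sigma\ \det\Big(\int u_iu_k\,d\sigma\Big)_{i,k},$$
where $\sigma$ ranges over the probability measures on $S(r)$. The maximum exists by weak compactness, and a change of basis multiplies $D$ by a positive constant. By the maximum principle, $D(r)>0$ if and only if no nonzero element of $W$ vanishes identically on $B(r)$.

Suppose that $D(r)>0$, and choose the basis to be orthonormal for a maximizing measure $\sigma$. For $y\in S(r)$, the determinant associated with $(1-t)\sigma+t\delta_y$ has derivative $\sum u_i(y)^2-N$ at $t=0$. This derivative cannot be positive, which is the part of the Kiefer–Wolfowitz theorem [K-W] that we need. The maximum principle, applied to all combinations of the $u_i$ with unit coefficient vector, now gives
$$\sum_{i=1}^Nu_i^2\le N\quad\text{on }\{\rho\le r\}.\tag{2.1}$$
In particular $D$ is nondecreasing, by the arithmetic-geometric mean inequality.

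The constant in (2.1) is exact. This allows us to use very small increments of $D$.

LEMMA 3. *Suppose that $0<D(r)\le e^{N\delta}D(r')$, where $0<r'<r$ and $\delta>0$. Put $a=1-\sqrt{1-e^{-\delta}}$. Then for every probability measure $\mu$ on $B(r)$ there is $u\in W$ such that*
$$\sup_{B(r)}|u|<1,\qquad\max_{S(r')}u>a^2,\qquad\int u^2\,d\mu\le\frac{2}{aN}.$$

*Proof.* Take a basis as in (2.1), and let $\sigma'$ be a maximizing measure on $S(r')$. After an orthogonal change of basis, the Gram matrix of $\sigma'$ is diagonal, with entries $s_1,\dots,s_N$. By (2.1) and the hypothesis,
$$\sum s_i\le N,\qquad\prod s_i\ge e^{-N\delta}.$$
For $x\in S(r')$ define $k_x\in W$ by
$$k_x(y)=\frac1N\sum_{i=1}^N\min\{1,s_i^{-1}\}\,u_i(x)\,u_i(y).$$
For $\rho(y)\le r$, inequality (2.1) gives $|k_x(y)|\le1$ and
$$\int k_x(y)^2\,d\sigma'(x)=\frac1{N^2}\sum_{i=1}^N\min\{s_i,s_i^{-1}\}\,u_i(y)^2\le\frac1N .\tag{2.2}$$

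Next, let
$$b=\int k_x(x)\,d\sigma'(x)=\frac1N\sum\min\{s_i,1\}\le1 .$$
We bound $b$ from below as in the Bretagnolle–Huber inequality [B-H]. Since $\frac1N\sum\max\{s_i,1\}\le2-b$, the Cauchy–Schwarz inequality gives
$$b(2-b)\ge\Big(\frac1N\sum\sqrt{s_i}\Big)^2\ge\Big(\prod s_i\Big)^{1/N}\ge e^{-\delta}.$$
Hence $b\ge a$. As $k_x(x)\le1$, the set of $x$ with $k_x(x)>a^2$ has $\sigma'$-measure at least $(a-a^2)/(1-a^2)\ge a/2$. By (2.2), this set contains a point $x$ with $\int k_x^2\,d\mu\le2/(aN)$. We take $u$ to be $k_x$ multiplied by a constant slightly less than $1$. $\square$

Lemmas 2 and 3 combine to bound $N$ in terms of a single annulus.

LEMMA 4. *Let $0<T\le\frac12$, $0<\delta\le2n$ and $K\ge K(r)$. If $0<D(r)\le e^{N\delta}D((1-T)r)$, then*
$$N^{\frac1{n-1}}\le\frac CT\Big(1+\frac{n\sqrt K}{n+\ln_+(1/\delta)}\Big).$$

*Proof.* By the Bishop–Gromov theorem, the annulus $B(r)\setminus B((1-T)r)$ has volume at most $(1-(1-T)^n)V(r)\le nTV(r)$. Apply Lemma 3 with $\mu$ equal to the normalized volume on this annulus. The resulting function satisfies the hypotheses of Lemma 2 with $\ell=-\ln(1-a^2)\ge a^2$. Consequently
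$$c^na^4\,T\,\theta^{n-1}V(r)\le\frac{2}{aN}\,nTV(r).$$
Since $a\ge\frac12e^{-\delta}\ge\frac12e^{-2n}$, we get $N\le(C/\theta)^{n-1}$.

Finally, $1-a^2\le2(1-a)\le2\sqrt\delta$, so $\ell\ge\frac12\ln(1/\delta)-\ln2$. Since also $\ell>0$, we have $n+\ell\ge\frac12\big(n+\ln_+(1/\delta)\big)$. The assertion follows from the definition of $\theta$. $\square$

We can now prove the first half of the Main Theorem.

THEOREM 5. *Let $M^n$, $n\ge2$, be complete and noncompact with nonnegative Ricci curvature. If $\limsup_{r\to\infty}K(r)\le K$, then for every $d>0$,*
$$h_d(L)\le\big(C\,\Theta(n,K,d)\big)^{n-1}.$$

*Proof.* Let $W\subset\mathcal H_d(L)$ have finite dimension $N$. The subspaces of $W$ consisting of functions that vanish on $B(r)$ decrease to $\{0\}$. Hence, for all sufficiently large $r$,
$$0<D(r)\le C_W\,r^{2dN},$$
with $C_W$ independent of $r$. Put
$$T=\frac{n}{2(n+d)},\qquad\delta=4dT,\qquad r_j=(1-T)^{-j}.$$
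Because $-\ln(1-T)<2T$, the upper bound on $D$ forces $D(r_j)\le e^{N\delta}D(r_{j-1})$ for infinitely many $j$. Choose such a $j$ with $D(r_j)>0$ and $K(r_j)\le2K$.

We have $\delta\le2n$, so Lemma 4 applies. We also have $\delta\le2d$, so that $n+\ln_+(1/\delta)\ge\frac12(n+\ln_+(1/d))$. Therefore
$$N^{\frac1{n-1}}\le C\Big(\frac{n+d}{n}+\sqrt K\,\frac{n+d}{n+\ln_+(1/d)}\Big).$$
The first term in parentheses is at most $2$ if $d\le1$, and at most the second term if $d\ge1$. $\square$

COROLLARY 6. *Let $M^n$ be as in Theorem 5. If $K(r)\le\kappa(\ln\ln r)^2$ for all large $r$, then the space of bounded $L$-harmonic functions has dimension*
$$h_0(L)\le\big(C(1+n\sqrt\kappa)\big)^{n-1}.$$

*Proof.* For an $N$-dimensional space of bounded solutions, $D$ is bounded, nondecreasing and eventually positive. The numbers $\ln\big(D(2^j)/D(2^{j-1})\big)$, for $j$ large, are therefore summable. So they are at most $N/j$ for infinitely many $j$. For such a $j$, apply Lemma 4 with $r=2^j$, $T=\frac12$, $\delta=1/j$ and $K=\kappa(\ln j)^2$. $\square$

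The same argument works at a point. By [G], the codimension in the next statement can be positive.

COROLLARY 7. *Let $n\ge3$, and let $A$ be locally uniformly elliptic on the punctured unit ball of $\mathbb R^n$, with*
$$I\le A\le\kappa\big(\ln\ln(1/\rho)\big)^2I$$
*near the origin. In the space of solutions with finite energy $\int|\nabla u|_A^2$, those which extend continuously to the origin have codimension at most $(C(1+n\sqrt\kappa))^{n-1}$.*

*Proof.* A standard cutoff which vanishes on $B(\varepsilon)$ and equals $1$ outside $B(2\varepsilon)$ has energy $O\big(\varepsilon^{n-2}(\ln\ln(1/\varepsilon))^2\big)$, which tends to zero. The equation may therefore be tested with bounded functions of finite energy and compact support in $B(1)$, even if they do not vanish near the origin. This gives (1.2). It also gives the maximum principle on $B(r)\setminus\{0\}$, by testing with $\min\{(u-k)_+,1\}$ on $B(r)$ for $k>\max_{S(r)}u$. Thus the proofs of (2.1) and of Lemmas 2–4 apply with the origin omitted.

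Let $W$ be an $N$-dimensional space of solutions in which no nonzero element tends to $0$ at the origin. Then the monotone limit $\|u\|=\lim_{r\to0}\max_{S(r)}|u|$ is a norm on $W$. By (2.1), each maximizing measure satisfies $\int u^2d\sigma\ge\|u\|^2/N$ for all $u\in W$. Hence $D(r)$ is bounded away from zero as $r\to0$.

It follows that $D(2^{-j})\le e^{N/j}D(2^{-j-1})$ for infinitely many $j$. Also $K(2^{-j})\le\kappa(\ln j)^2$ for large $j$. Lemma 4 now bounds $N$ as claimed. $\square$

## 3. Extremal operators on $\mathbb R^n$

In this section $n\ge3$, $m=n-1$ and $\nu=n-2\ge n/3$. We write $x=e^t\omega$ with $\omega\in\mathbb S^m$, and we denote the gradient and Laplacian of the sphere by $\bar\nabla$ and $\bar\Delta$.

A spherical cap of radius $\vartheta$ has at most the volume of a Euclidean $m$-ball of that radius, while $\mathbb S^m$ has at least the volume of the unit $m$-ball. Hence a maximal $\vartheta$-separated subset of $\mathbb S^m$ has at least $\vartheta^{-m}$ points.

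Guerra [G] observed that small eigenvalues of a weighted Laplacian on the sphere lead to homogeneous solutions of small degree. The following change of variables realizes all the eigenfunctions with one symmetric operator.

Let $\Phi$ be a Lipschitz function on $\mathbb S^m$ and let $\beta>0$. Define $A$ by
$$|\nabla u|_A^2=e^{-2t}\big(|\bar\nabla u-u_t\bar\nabla\Phi|^2+\beta u_t^2\big).\tag{3.1}$$
If $s=t+\Phi(\omega)$ and $u(t,\omega)=U(s,\omega)$, then
$$\int|\nabla u|_A^2\,dx=\iint\big(|\bar\nabla U|^2+\beta U_s^2\big)\,e^{\nu s}e^{-\nu\Phi}\,ds\,d\omega .$$
Let $\varphi$ be an eigenfunction of the form $\int|\bar\nabla\varphi|^2e^{-\nu\Phi}d\omega$ in $L^2(e^{-\nu\Phi}d\omega)$. Write its eigenvalue as $\beta\alpha(\alpha+\nu)$ with $\alpha\ge0$. Then $e^{\alpha s}\varphi$ is $L$-harmonic away from the origin. It is homogeneous of degree $\alpha$ and lies in $H^1_{\rm loc}(\mathbb R^n)$. Since a point has zero capacity, it is $L$-harmonic on all of $\mathbb R^n$. Counting with multiplicity, we conclude that
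$$h_d(L)\ge\#\{\text{eigenvalues not exceeding }\beta d(d+\nu)\}.\tag{3.2}$$

To control the ellipticity, note that if $\gamma\ge1$ and $|\zeta|\le\gamma$, then
$$\tfrac12\big(|\xi|^2+\tau^2\big)\le|\xi-\tau\zeta|^2+2\gamma^2\tau^2\le4\gamma^2\big(|\xi|^2+\tau^2\big).\tag{3.3}$$

THEOREM 8. *For all $n\ge3$, $K\ge1$ and $d>0$, there is an operator on $\mathbb R^n$ with $I\le A\le KI$ and*
$$h_d(L)\ge\big(c\,\Theta(n,K,d)\big)^{n-1}.$$

*Proof.* Suppose first that $d\ge n$, so that $\Theta\le3\sqrt K\,d/n$. Take $\Phi=0$ and $\beta=K$. All spherical harmonics of degree at most $k=\lfloor\sqrt K\,d\rfloor$ are counted in (3.2). Hence
$$h_d(L)\ge\binom{m+k}{m}\ge\Big(\frac{m+k}{m}\Big)^m\ge\Big(\frac{\sqrt K\,d}{n}\Big)^m .$$

Now suppose that $d\le n$. Put
$$\ell=n+\ln_+(1/d),\qquad\gamma=\sqrt{K/8},\qquad\vartheta=\frac{6\ell}{n\gamma}.$$
Then $\Theta\le1+2n\sqrt K/\ell\le1+34/\vartheta$. If $\vartheta>1$, the constant functions already give the assertion. We therefore assume $\vartheta\le1$, which implies $\gamma\ge6$.

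Choose a maximal $6\vartheta$-separated set $\{p_1,\dots,p_N\}\subset\mathbb S^m$, so that $N\ge(6\vartheta)^{-m}$. Let $\psi$ be the distance to this set, and take $\Phi=\gamma\psi$ and $\beta=2\gamma^2$ in (3.1). By (3.3) we have $I\le2A\le KI$, and replacing $A$ by $2A$ does not change the solutions.

Let $\varphi_i$ equal $1$ within distance $2\vartheta$ of $p_i$, vanish beyond distance $3\vartheta$, and be linear in the distance in between. The sets $\{\varphi_i>0\}$ are disjoint. Where $\bar\nabla\varphi_i\ne0$, the weight $e^{-\nu\Phi}$ is at most $e^{-2\nu\gamma\vartheta}$. On the cap of radius $\vartheta$ about $p_i$, it is at least $e^{-\nu\gamma\vartheta}$. The caps of radii $3\vartheta$ and $\vartheta$ have volume ratio at most $3^m$. Since $\gamma\vartheta\ge1$ and $\nu\gamma\vartheta\ge2\ell$, we find
$$\frac{\int|\bar\nabla\varphi_i|^2e^{-\nu\Phi}}{\int\varphi_i^2\,e^{-\nu\Phi}}\le3^m\vartheta^{-2}e^{-\nu\gamma\vartheta}\le\gamma^2\,3^me^{-2\ell}\le\gamma^2d\le\beta d(d+\nu).$$
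The min-max principle and (3.2) give $h_d(L)\ge N\ge(6\vartheta)^{-m}\ge(\Theta/210)^m$. $\square$

Theorems 5 and 8 together prove the Main Theorem. Letting the wells deepen slowly with the radius, as in the second example of [G], shows that Corollary 6 is also sharp.

THEOREM 9. *For all $n\ge3$ and $\kappa>0$, there is an operator on $\mathbb R^n$ with $K(r)\le\kappa(\ln\ln r)^2$ for large $r$ and*
$$h_0(L)\ge\big(c(1+n\sqrt\kappa)\big)^{n-1}.$$

*Proof.* Put $\gamma_0=\sqrt\kappa/3$ and $\vartheta=16/(\nu\gamma_0)$. If $\vartheta>1$, then $n\sqrt\kappa\le144$ and the Laplacian will do. Otherwise, choose a maximal $2\vartheta$-separated set $\{p_1,\dots,p_N\}\subset\mathbb S^m$, and let $\psi$ be the distance to it. Since $N\ge(2\vartheta)^{-m}$, it suffices to find $N$ independent bounded solutions.

Let $\gamma(s)=\gamma_0\ln s$ and $\beta=2\gamma^2$. For a sufficiently large $s_0$, the relation $t=s-\gamma(s)\psi(\omega)$ defines locally bi-Lipschitz coordinates $(s,\omega)\in(s_0,\infty)\times\mathbb S^m$ outside a compact set. Moreover, $J=\partial t/\partial s$ tends to $1$ uniformly as $s\to\infty$. Let $A=I$ on the compact set, and elsewhere define $A$ by the energy
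$$\iint\big(|\bar\nabla U|^2+\beta U_s^2\big)e^{\nu t}\,ds\,d\omega=\iint\big(J^{-1}|\bar\nabla u-\gamma u_t\bar\nabla\psi|^2+J\beta u_t^2\big)e^{\nu t}\,dt\,d\omega .$$
By (3.3), $K(r)\le(8+o(1))\gamma_0^2(\ln\ln r)^2$, as required. In these coordinates $L$ is a positive multiple of
$$\mathcal LU=\bar\Delta U-\nu\gamma\langle\bar\nabla\psi,\bar\nabla U\rangle+\beta U_{ss}+(\beta'+\nu\beta J)\,U_s .$$

On the cap of radius $\vartheta$ about $p_i$, the function $\psi^2$ is smooth and satisfies $\bar\Delta\psi^2\le2m$. There we set
$$E=\exp\Big(\frac{\nu\gamma}{4\vartheta}(\psi^2-\vartheta^2)\Big).$$
This is a power of $s$ with bounded exponent, so the terms of $\mathcal LE$ involving $s$-derivatives are $o(1)E$. Hence
$$\mathcal LE\le\Big(\frac{\nu\gamma}{4\vartheta}(2m-\nu\gamma\psi)+o(1)\Big)E\qquad\text{as } s\to\infty .$$
Where $\psi\ge\vartheta/2$, the right-hand side is negative for large $s$. Where $\psi\le\vartheta/2$, we have $E\le s^{-3}$. In addition, $\mathcal L(s^{-1})=-(1+o(1))\nu\beta s^{-2}$. We can therefore choose $s_1>\max\{s_0,1\}$ such that
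$$\mathcal LE\le s^{-2},\qquad\mathcal L(s^{-1})\le-s^{-2}\qquad\text{for } s\ge s_1 .$$

Define $z_i=(1-E-s_1/s)_+$ on the region $\{s>s_1,\ \operatorname{dist}(\omega,p_i)<\vartheta\}$. This function vanishes near the boundary of the region, so its extension by zero is a subsolution on $\mathbb R^n$. The $z_i$ have disjoint supports and take values in $[0,1]$. Each $z_i$ tends to $1$ along the ray through $p_i$.

Solve the Dirichlet problem on $B(R)$ with boundary values $z_i$, and let $R\to\infty$ along a subsequence. By the comparison principle, the limit is an entire solution $u_i$ satisfying
$$z_i\le u_i\le1-\sum_{k\ne i}z_k .$$
Along the ray through $p_k$, the function $u_i$ tends to $1$ if $k=i$ and to $0$ otherwise. The bounded solutions $u_1,\dots,u_N$ are therefore linearly independent. $\square$
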